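\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Fc}{\mathfrak F_c}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tT}{\mathtt T}
\newcommand{\tB}{\mathtt B}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title{A short proof of the $3$-isometric lifting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCullough and Russo characterized the restrictions of Jordan operators $\left(\begin{smallmatrix}U&cU\\0&U\end{smallmatrix}\right)$, with $U$ unitary, as the $3$-isometries for which an associated quadratic is positive semidefinite on the real line. This note gives a short, self-contained proof. The lift is obtained by factoring the quadratic and taking one Banach limit. The construction does not use completely positive maps or invertibility. For an invertible operator, the lift it produces already has the same spectrum as that operator. The same method proves the theorem of Helton and Agler on $3$-symmetric operators.
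\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a complex Hilbert space, $B(H)$ is its algebra of bounded operators, and $\mathbb T$ is the unit circle. Call $T\in B(H)$ a \textbf{$3$-isometry} when
$T^{*3}T^3-3T^{*2}T^2+3T^*T-I=0$. This says that the sequence $T^{*n}T^n$ has vanishing third differences, that is,
\begin{equation}\label{eq:3iso}
 T^{*n}T^n=I+nB_1+n^2B_2,\qquad n=0,1,2,\dots,
\end{equation}
for uniquely determined selfadjoint operators $B_1$ and $B_2$. The general theory of such operators is developed in \cite{AS}. Their continuous counterparts are the $3$-symmetric operators, for which a Jordan model was found by Helton \cite{He} under extra hypotheses and by Agler \cite{Ag} in general.

For $c>0$, a $3$-isometry $T$ belongs to the class $\Fc$ if
\[
 Q(T,s):=I-c^{-2}B_2+sB_1+s^2B_2\succeq0\qquad\text{for all }s\in\mathbb R,
\]
where $\succeq 0$ stands for positive semidefinite. The models for this class are the \textbf{Jordan operators}
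\begin{equation}\label{eq:J}
 J=\begin{pmatrix}U&cU\\0&U\end{pmatrix}\in B(\cF\oplus\cF),
\end{equation}
with $U$ a unitary on a Hilbert space $\cF$. They are invertible, with powers
\begin{equation}\label{eq:powers}
 J^n=\begin{pmatrix}U^n&ncU^n\\0&U^n\end{pmatrix},\qquad n\in\mathbb Z.
\end{equation}
Say that $T$ \textbf{lifts} to $J$ if $VT=JV$ for some isometry $V=\left(\begin{smallmatrix}V_0\\V_1\end{smallmatrix}\right)$ from $H$ to $\cF\oplus\cF$. In that case Equation \eqref{eq:powers} gives
\[
 T^{*n}T^n=(V_0+ncV_1)^*(V_0+ncV_1)+V_1^*V_1,\qquad n\ge 0.
\]
Hence $T$ is a $3$-isometry with $B_2=c^2V_1^*V_1$, and
\begin{equation}\label{eq:easy}
 Q(T,s)=(V_0+scV_1)^*(V_0+scV_1)\succeq0.
\end{equation}
This proves the easy half of the following theorem.

\begin{theorem}[$3$-isometric lifting theorem, McCullough and Russo \cite{MR}]\label{thm:main}
Let $T\in B(H)$ and $c>0$. Then $T\in\Fc$ if and only if there are an operator $J$ as in Equation \eqref{eq:J} and an isometry $V:H\to\cF\oplus\cF$ with $VT=JV$.

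Suppose $T\in\Fc$ is invertible. Then every such pair satisfies $VT^{-1}=J^{-1}V$, the spectrum $\sigma(T)$ lies in $\mathbb T$, and there is such a pair with $\sigma(J)=\sigma(T)$.
\end{theorem}

The proof in \cite{MR} treats invertible $T$ first. It quotes the operator Fej\'er--Riesz theorem to obtain a completely positive map, applies Agler's symmetrization and the theorems of Arveson and Stinespring, and then identifies the resulting representation. A second construction extends a general member of $\Fc$ to an invertible one, and a third cuts down the spectrum of $J$ arc by arc. Russo's lifting theorem for commuting pairs \cite{Ru} uses the same machinery. I know of no other earlier proof of Theorem \ref{thm:main}.

The proof below retains from \cite{MR} only the first step, the factorization of $Q(T,s)$, and it proves that step instead of quoting it. The link between Jordan lifts and factorization, visible in Equation \eqref{eq:easy}, appears already in the work of Ball and Helton \cite{BH}; in two variables the failure of factorization obstructs lifting \cite{Ru,EM}. The new ingredient here is the auxiliary operator
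\begin{equation}\label{eq:Phi}
 \Phi=\begin{pmatrix}T&0\\-T&T\end{pmatrix}\in B(H\oplus H).
\end{equation}
Any factorization of $Q(T,s)$ defines a seminorm on $H\oplus H$ in which the orbits of $\Phi$ are bounded. Averaging along these orbits turns $\Phi$ into an isometry, and any unitary extension of this isometry serves as $U$. The averaging device is Sz.-Nagy's \cite{SzN}, in the form used by K\'erchy \cite{Ke} for power bounded operators.

Section \ref{sec:factor} contains the factorization, Section \ref{sec:lift} the lift, and Section \ref{sec:spec} the assertions about invertible $T$. The only prerequisites are the existence of Banach limits and basic spectral theory, including the spectral theorem for a unitary. Section \ref{sec:sym}, which is not needed for Theorem \ref{thm:main}, applies the method to $3$-symmetric operators.

\section{Factoring Positive Quadratics}\label{sec:factor}

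The lemma of this section is the quadratic case of Rosenblum's operator Fej\'er--Riesz theorem \cite{Ro68}. Its proof is the shift argument of Lowdenslager and Rosenblum (see \cite[Section 2]{DR}), which shrinks to a few lines because the degree is low and an outer factor is not required. The \emph{completion} of a semi-inner product space always means the completion of its quotient by the null vectors.

\begin{lemma}\label{lem:factor}
Suppose $B_0,B_1,B_2\in B(H)$ are selfadjoint and $Q(s)=B_0+sB_1+s^2B_2\succeq0$ for all real $s$. Then there are a Hilbert space $\cY$ and a bounded operator $G:H\oplus H\to\cY$ such that
\[
 \|G(h,sh)\|^2=\langle Q(s)h,h\rangle,\qquad h\in H,\ s\in\mathbb R.
\]
\end{lemma}

\begin{proof}
Put $D=\frac12(B_0+B_2)$, $R=\frac14(B_0-B_2-iB_1)$ and $W(z)=D+zR+\bar zR^*$. By the double angle formulas,
\begin{equation}\label{eq:circle}
 W(e^{2i\theta})=\cos^2\theta\;Q(\tan\theta),\qquad |\theta|<\pi/2,
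\end{equation}
so by continuity $W\succeq0$ on $\mathbb T$. Let $\cY$ be the completion of the $H$-valued polynomials in $z$ for the semi-inner product $\int_{\mathbb T}\langle Wf,g\rangle\,dm$, where $m$ is normalized arc length. Multiplication by $z$ is an isometry $S$ of $\cY$. Let $E:H\to\cY$ send $h$ to the constant polynomial $h$. Reading off the Fourier coefficients of $W$ gives
\[
 E^*E=D,\qquad E^*S^*E=R,\qquad S^{*2}E=0;
\]
the last identity holds because constants are orthogonal to $z^2g$ for every polynomial $g$. Therefore $A_0=(I-SS^*)E$ and $A_1=S^*E$ satisfy
\[
 A_0^*A_0+A_1^*A_1=D,\qquad A_0^*A_1=R,
\]
which means that $W(z)=(A_0+zA_1)^*(A_0+zA_1)$ on $\mathbb T$. If $s=\tan\theta$, then $e^{\pm i\theta}/\cos\theta=1\pm is$, and Equation \eqref{eq:circle} becomes
\[
 \langle Q(s)h,h\rangle=\|(1-is)A_0h+(1+is)A_1h\|^2.
\]
Take $G(x,y)=A_0(x-iy)+A_1(x+iy)$.
\end{proof}

\section{Lifting $3$-Isometries}\label{sec:lift}

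In this section every member of $\Fc$, invertible or not, is lifted to a Jordan operator. Fix a Banach limit $\LIM$, that is, a positive shift invariant linear functional on the bounded complex sequences which assigns to each constant sequence its value.

\begin{proof}[Proof of Theorem \ref{thm:main}, existence of the lift]
Let $T\in\Fc$ and write $Q(s)=Q(T,s)$ and $Q_+(s)=I+sB_1+s^2B_2$. By Equation \eqref{eq:3iso}, the polynomials $T^*Q_+(s)T$ and $Q_+(s+1)$ agree at the natural numbers, so they are equal. Their leading coefficients give $T^*B_2T=B_2$, and hence
\[
 T^*Q(s)T=Q(s+1),\qquad s\in\mathbb R.
\]
Take $G$ from Lemma \ref{lem:factor} and $\Phi$ from Equation \eqref{eq:Phi}. Since $\Phi(h,sh)=(Th,(s-1)Th)$, for every $n\ge0$,
\begin{equation}\label{eq:key}
 \|G\Phi^n(h,sh)\|^2=\langle Q(s-n)T^nh,T^nh\rangle=\langle Q(s)h,h\rangle.
\end{equation}
Because $(x,y)=(x-y,0)+(y,y)$, the cases $s=0$ and $s=1$ show that $\sup_n\|G\Phi^n\|<\infty$. Thus
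\[
 [\xi,\eta]=\LIM_n\,\langle G\Phi^n\xi,G\Phi^n\eta\rangle
\]
is a bounded semi-inner product on $H\oplus H$. Let $\cF_0$ be the completion. The canonical map $X:H\oplus H\to\cF_0$ is bounded and has dense range.

Shift invariance gives $[\Phi\xi,\Phi\xi]=[\xi,\xi]$, so $\Phi$ induces an isometry $U_0$ of $\cF_0$. If $U_0$ is onto, put $U=U_0$ and $\cF=\cF_0$. Otherwise extend $U_0$ to the unitary $U=\left(\begin{smallmatrix}U_0&I-U_0U_0^*\\0&U_0^*\end{smallmatrix}\right)$ on $\cF=\cF_0\oplus\cF_0$. In either case,
\begin{equation}\label{eq:intertwine}
 X\Phi=UX.
\end{equation}

Define $V_0h=X(h,0)$ and $V_1h=c^{-1}X(0,h)$. By Equation \eqref{eq:key},
\[
 \|V_0h+scV_1h\|^2=\|X(h,sh)\|^2=\langle Q(s)h,h\rangle.
\]
The coefficients of $1$ and $s^2$ give $V_0^*V_0=I-c^{-2}B_2$ and $V_1^*V_1=c^{-2}B_2$, so $V=\left(\begin{smallmatrix}V_0\\V_1\end{smallmatrix}\right)$ is an isometry. Finally, applying $X$ to the identities $(Th,0)=\Phi(h,h)$ and $(0,Th)=\Phi(0,h)$ yields
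\[
 V_0T=UV_0+cUV_1,\qquad V_1T=UV_1.
\]
That is, $VT=JV$.
\end{proof}

\section{The Spectrum of the Lift}\label{sec:spec}

This section shows that, for invertible $T$, the operator $J$ just constructed has the right spectrum. The estimate that ends the proof is the standard one behind the simplest case of the Sylvester--Rosenblum theorem \cite{Ro56}.

\begin{proof}[Proof of Theorem \ref{thm:main}, the invertible case]
Let $T\in\Fc$ be invertible. For any lift, multiplying $VT=JV$ by $J^{-1}$ on the left and by $T^{-1}$ on the right gives $J^{-1}V=VT^{-1}$. By Equation \eqref{eq:powers}, $\|T^n\|\le\|J^n\|\le1+c|n|$ for all $n\in\mathbb Z$. So $T$ and $T^{-1}$ have spectral radius at most one, and $\sigma(T)\subseteq\mathbb T$.

Now take the lift of Section \ref{sec:lift}. As $\Phi$ is invertible, the isometry $U_0$ has dense range and so is onto. Thus $\cF=\cF_0$, and $X$ has dense range in $\cF$. It suffices to prove
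\[
 \sigma(T)\subseteq\sigma(J)\subseteq\sigma(U)\subseteq\sigma(\Phi)\subseteq\sigma(T).
\]
The second and fourth inclusions hold because $J$ and $\Phi$ are triangular. For the first, each point of $\sigma(T)\subseteq\mathbb T$ is a boundary point of $\sigma(T)$. It is therefore an approximate eigenvalue of $T$, and hence of $J$.

For the third, let $\lambda\notin\sigma(\Phi)$ and choose $\varepsilon>0$ with $\varepsilon\|(\Phi-\lambda)^{-1}\|\le\frac12$. Let $P$ be the spectral projection of $U$ for the open disc of radius $\varepsilon$ about $\lambda$, so that $\|(U-\lambda)P\|\le\varepsilon$. By Equation \eqref{eq:intertwine},
\[
 PX=(U-\lambda)P\cdot PX\cdot(\Phi-\lambda)^{-1}.
\]
Hence $\|PX\|\le\frac12\|PX\|$, and $PX=0$. Since $X$ has dense range, $P=0$, and so $\lambda\notin\sigma(U)$.
\end{proof}

\section{$3$-Symmetric Operators}\label{sec:sym}

Given $\tT\in B(H)$, put $T_t=\exp(it\tT)$. The operator $\tT$ is \textbf{$3$-symmetric} when $T_t^*T_t=I+t\tB_1+t^2\tB_2$ for some $\tB_1,\tB_2\in B(H)$ and all real $t$. In \cite{MR} the lifting theorem for these operators is deduced from Theorem \ref{thm:main} by taking a logarithm. It also follows directly by averaging in continuous time.

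\begin{theorem}[Helton \cite{He}, Agler \cite{Ag}]
Let $\tT\in B(H)$ be $3$-symmetric, and let $c>0$ satisfy $c^2\ge\|\tB_2\|$. Then there are a bounded selfadjoint operator $A$ on a Hilbert space $\cF$ and an isometry $V:H\to\cF\oplus\cF$ with
\[
 V\tT=\begin{pmatrix}A&-icI\\0&A\end{pmatrix}V.
\]
\end{theorem}

\begin{proof}
Let $Q(s)=T_s^*T_s-c^{-2}\tB_2$. The group law and a comparison of leading coefficients give $T_t^*Q(s)T_t=Q(s+t)$. In particular $Q(t)=T_t^*Q(0)T_t\succeq0$, so Lemma \ref{lem:factor} provides an operator $G$. Put $L(x,y)=(\tT x,\tT y+ix)$. Then $e^{itL}(h,sh)=(T_th,(s-t)T_th)$, and so
\[
 \|Ge^{itL}(h,sh)\|^2=\langle Q(s)h,h\rangle,\qquad s,t\in\mathbb R.
\]
As in Section \ref{sec:lift}, $\sup_t\|Ge^{itL}\|<\infty$. Therefore
\[
 [\xi,\eta]=\LIM_{n\ge1}\,\frac1n\int_0^n\langle Ge^{itL}\xi,Ge^{itL}\eta\rangle\,dt
\]
is a bounded semi-inner product on $H\oplus H$, invariant under each $e^{itL}$. Let $\cF$ be the completion and $X$ the canonical map. The formulas $V_0h=X(h,0)$ and $V_1h=c^{-1}X(0,h)$ again define an isometry $V$.

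The group $e^{itL}$ induces a strongly continuous unitary group on $\cF$. By Stone's theorem this group is $e^{itA}$ with $A$ selfadjoint. Differentiating $e^{itA}X=Xe^{itL}$ shows that $X$ maps into the domain of $A$ and that $AX=XL$. The last paragraph of Section \ref{sec:spec} applies with $A$ and $L$ in place of $U$ and $\Phi$. It gives $\sigma(A)\subseteq\sigma(L)$, so $A$ is bounded. Evaluating $XL=AX$ at $(h,0)$ and $(0,h)$ yields $V_0\tT=AV_0-icV_1$ and $V_1\tT=AV_1$.
\end{proof}

\end{document}
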